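\documentclass[a4paper, 11pt, oneside, reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\modfp}{mod}
\DeclareMathOperator{\cone}{C}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\holim}{holim}
\newcommand{\A}{\mathbf A}
\newcommand{\W}{\mathbf W}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathscr T}
\newcommand{\opp}[1]{{#1}^{\mathrm{op}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
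\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short construction of t-structures on twisted complexes]{A short construction of the t-structures on unbounded twisted complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese constructed a projective t-structure on unbounded twisted complexes of derived projectives, and dually an injective one. We give a short, self-contained proof of this theorem. Truncations are obtained by adding one summand to each negative degree of a twisted complex, as in the construction of a projective resolution. The same argument proves the bounded above case, which the original proof takes as input, and gives a necessary and sufficient condition for the t-structure to exist.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\mathfrak A$ be an abelian category with enough projectives. The classical equivalence
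\[
\mathsf D^-(\mathfrak A) \cong \mathsf K^-(\Proj(\mathfrak A))
\]
rests on two elementary facts: projective resolutions can be built one term at a time, and so can maps and homotopies out of them.

Genovese, Lowen and Van den Bergh \cite{GLV} carried this picture over to dg-categories with t-structures. The projectives are replaced by a \emph{dg-category of derived projectives} $\A$, and complexes by \emph{twisted complexes}. The dg-category $\Tw^-(\A)$ of bounded above twisted complexes has a t-structure whose heart is the category $\modfp(H^0(\A))$ of finitely presented modules. Genovese \cite{Gen} then introduced the dg-category $\Tw(\A)$ of unbounded twisted complexes, the counterpart of $\mathsf K(\Proj(\mathfrak A))$, and proved that the t-structure extends to it when certain homotopy limits exist.

The proof in \cite{Gen}, which is the only one we know of, has three layers. First, in order to obtain the triangulated structure, $\Tw(-)$ is shown to preserve quasi-equivalences \cite[\S\S 2.3--2.5]{Gen}. Second, the t-structure on $\Tw^-(\A)$, its left aisle and its heart are imported from \cite[\S 5]{GLV}, where they come from a quasi-equivalence with a dg-category of h-projective dg-modules. Third, the truncation of an unbounded twisted complex $X$ is defined as $\holim_k \tau_{\leq 0}\sigma_{\leq k}X$, and its universal property is checked by comparing homotopy limits of dg-modules.

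Our aim is to prove the theorem directly from the two elementary facts above. To a twisted complex $X$ we attach the $H^0(\A)$-modules
\[
h^n(X) \colon P \mapsto H^n(\Tw(\A)(P,X)).
\]
If such modules are always finitely generated, we can kill $h^0, h^{-1}, h^{-2}, \ldots$ in turn by taking cones. Each cone changes a different term of $X$, so the outcome is again a twisted complex, and this is $\tau_{\geq 1}X$. The comparison theorem for resolutions then gives both the orthogonality axiom and the heart. Neither step cares whether $X$ is bounded. Homotopy limits are needed only to check finite generation, by means of the Milnor sequence. The first layer of \cite{Gen} is replaced by one explicit formula. We use no result of \cite{Gen} or \cite{GLV}.

The techniques are classical. Killing cohomology by iterated cones is the usual way to generate t-structures in triangulated categories with coproducts \cite{HKM}, \cite[Theorem A.1]{AJS}. The relation between adjacent t-structures and finite generation (that is, contravariant finiteness) is known in silting theory. Necessity appears in \cite[Proposition 4.2]{IY}, and Hu and Liu \cite[Theorem 1.1]{HL} prove a close analogue of the bounded above case of our Proposition \ref{prop:criterion}, working inside a compactly generated category. Bondarko \cite{Bon24} constructs adjacent t-structures from representability assumptions. Nikolaus and P\"utzst\"uck \cite{NP} study weight complete stable $\infty$-categories, which play the role of $\Tw(\A)$; they point out that an adjacent t-structure need not exist, and work with weak t-structures instead. The formula in Lemma \ref{lem:strict} is that of the homological perturbation lemma \cite{Cra}, \cite{Hog}, and for ordinary complexes Proposition \ref{prop:cot} can be found in \cite{Sch}.

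\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we list the standard facts that we use. In \S\ref{sec:tw} we recall twisted complexes and prove the comparison theorem for them (Lemma \ref{lem:comparison}). In \S\ref{sec:t} we construct the truncations (Proposition \ref{prop:criterion}) and deduce the main result of \cite{Gen}:

\begin{theorem*}[Genovese; see Proposition \ref{prop:cot} and Theorem \ref{thm:main}]
Let $\A$ be a dg-category with cohomology in nonpositive degrees and with $H^0(\A)$ additive. The twisted complexes concentrated, up to homotopy equivalence, in degrees $\geq 0$ and in degrees $\leq 0$ form a co-t-structure $(\Tw(\A)^w_{\geq 0}, \Tw(\A)^w_{\leq 0})$ on $\Tw(\A)$.

If $\A$ is a dg-category of derived projectives satisfying the homotopy limit condition \eqref{eq:HL}, then $\Tw(\A)^w_{\leq 0}$ is the left aisle of a unique t-structure on $\Tw(\A)$. The inclusion of $\Tw^-(\A)$ is t-exact, and the heart is equivalent to $\modfp(H^0(\A))$.

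Dually, if $\A$ is a dg-category of derived injectives and $\opp\A$ satisfies \eqref{eq:HL}, then $\Tw(\A)^w_{\geq 0}$ is the right aisle of a unique t-structure on $\Tw(\A)$. The inclusion of $\Tw^+(\A)$ is t-exact, and the heart is equivalent to $\opp{\modfp(H^0(\opp\A))}$.
\end{theorem*}

The hypotheses are exactly those of \cite[Theorem 3.5]{Gen}, and are recalled in \S\ref{subsec:main}. The proof needs less (Remark \ref{rem:less}), but \eqref{eq:HL} cannot simply be omitted (Example \ref{ex:counter}).

\section{Preliminaries} \label{sec:prelim}

Everything is linear over a commutative ring $\mathbf k$, and categories are small with respect to a suitable universe. For a complex, a dg-module or a dg-category, $\tau_{\leq 0}$ denotes the usual smart truncation of the underlying complexes. If a dg-category has a zero object, shifts, and cones of closed degree $0$ morphisms, then its homotopy category is triangulated \cite{BK}.

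\subsection{Finitely presented modules} \label{subsec:modules}
Let $\cP$ be an additive category and $\Mod(\cP)$ the category of right $\cP$-modules. A module is \emph{finitely generated} if it is a quotient of a representable module $\cP(-,P)$, and \emph{finitely presented} if it is the cokernel of a map between representable modules. The subcategory $\modfp(\cP)$ of finitely presented modules is closed under cokernels and extensions. One calls $\cP$ \emph{right coherent} if $\modfp(\cP)$ is also closed under kernels. In that case, the middle term of a five-term exact sequence is finitely presented whenever the other four terms are.

\subsection{Homotopy limits} \label{subsec:holim}
Let $(M_{k+1} \to M_k)_{k \geq 0}$ be a tower of dg-modules, and let $\nu$ be the endomorphism of $\prod_k M_k$ given by the transition maps. By definition $\holim_k M_k = \cone(1-\nu)[-1]$, so we have the Milnor exact sequence
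\begin{multline} \label{eq:milnor}
\prod_k H^{-1}(M_k) \xrightarrow{1-\nu} \prod_k H^{-1}(M_k) \to H^0(\holim_k M_k) \\
\to \prod_k H^0(M_k) \xrightarrow{1-\nu} \prod_k H^0(M_k).
\end{multline}
For a tower of surjections, $1-\nu$ is surjective \cite[\S 3.5]{Wei}. This has two consequences. If the maps $M_{k+1} \to M_k$ are surjective, then $\varprojlim_k M_k \to \holim_k M_k$ is a quasi-isomorphism. If they are surjective on $H^{-1}$, then $H^0(\holim_k M_k) \cong \varprojlim_k H^0(M_k)$.

\subsection{t-structures and co-t-structures}
Let $\cT$ be a triangulated category. A \emph{t-structure} \cite[\S 1.3]{BBD} is a pair $(\cT_{\leq 0}, \cT_{\geq 0})$ of strictly full subcategories, the left and right \emph{aisles}, with the following properties, where $\cT_{\leq n} = \cT_{\leq 0}[-n]$ and $\cT_{\geq n} = \cT_{\geq 0}[-n]$:
\begin{itemize}
\item $\cT_{\leq -1} \subseteq \cT_{\leq 0}$ and $\cT_{\geq 1} \subseteq \cT_{\geq 0}$;
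\item $\cT(Y,Z) = 0$ for $Y \in \cT_{\leq 0}$ and $Z \in \cT_{\geq 1}$;
\item every $X$ lies in a distinguished triangle $Y \to X \to Z$ with $Y \in \cT_{\leq 0}$ and $Z \in \cT_{\geq 1}$.
\end{itemize}
Each aisle determines the other. One writes $Y = \tau_{\leq 0}X$ and $Z = \tau_{\geq 1}X$, and $\tau_{\leq 0}$ is right adjoint to the inclusion of $\cT_{\leq 0}$. The \emph{heart} is $\cT_{\leq 0} \cap \cT_{\geq 0}$.

A \emph{co-t-structure} $(\cT^w_{\geq 0}, \cT^w_{\leq 0})$ \cite{Bon10}, \cite{Pau} is defined in the same way, with two changes. In the last two axioms one takes $Y \in \cT^w_{\geq 1}$ and $Z \in \cT^w_{\leq 0}$, and both subcategories are required to be additive and closed under direct summands. A (co-)t-structure on a pretriangulated dg-category means one on its homotopy category.

\section{Twisted complexes} \label{sec:tw}

From now on, $\A$ is a dg-category with cohomology in nonpositive degrees such that
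\[
\cP = H^0(\A)
\]
is additive. Twisted complexes over $\A$ are by definition formed after replacing $\A$ by $\tau_{\leq 0}\A$ and adjoining a strict zero object \cite[\S 2.1]{Gen}. So we assume that $\A$ has no nonzero morphisms of positive degree and has a strict zero object.

\subsection{Basics}
Let $X = (X^i)_{i \in \mathbb Z}$ and $Y = (Y^i)_{i \in \mathbb Z}$ be sequences of objects of $\A$. A \emph{matrix} $f \colon X \to Y$ of degree $p$ is an arbitrary family of morphisms $f_i^j \colon X^i \to Y^j$ of degrees $i-j+p$. Necessarily $f_i^j = 0$ for $j < i+p$, so the sum in
\[
(gf)_i^j = \sum_k g_k^j f_i^k, \qquad (\delta f)_i^j = (-1)^j d f_i^j
\]
is finite. We have $\delta^2 = 0$, and $\delta$ satisfies the graded Leibniz rule. We call $f$ \emph{strictly triangular} if $f_i^j = 0$ for $j \leq i$. Every matrix of degree $1$ is strictly triangular.

\begin{definition}[{\cite[\S 2.1]{Gen}}]
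A \emph{twisted complex} is a sequence $X$ with a degree $1$ matrix $x \colon X \to X$, its \emph{twist}, such that $\delta x + x^2 = 0$. In the dg-category $\Tw(\A)$, the degree $p$ morphisms $(X,x) \to (Y,y)$ are the degree $p$ matrices, with differential
\[
Df = \delta f + yf - (-1)^p fx.
\]
\end{definition}

We view $\A$ as the full dg-subcategory of twisted complexes concentrated in degree $0$, and we put
\[
\cT = H^0(\Tw(\A)).
\]
The objects isomorphic in $\cT$ to a twisted complex with $X^i = 0$ for $i > n$ span full subcategories $\Tw(\A)^w_{\leq n} \subseteq \Tw(\A)$ and $\cT^w_{\leq n} \subseteq \cT$. Their unions over $n$ are denoted by $\Tw^-(\A)$ and $\cT^-$. The condition $X^i = 0$ for $i < n$ defines $\Tw(\A)^w_{\geq n}$, $\cT^w_{\geq n}$ and $\Tw^+(\A)$ in the same way.

Reversing the indices gives an isomorphism
\begin{equation} \label{eq:duality}
\opp{\Tw(\A)} \cong \Tw(\opp\A),
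\end{equation}
which exchanges the conditions $\leq n$ and $\geq -n$. Explicitly, a morphism $f$ of degree $p$ goes to the matrix $(f^\vee)_{-j}^{-i} = (-1)^{pa + a(a-1)/2} f_i^j$, where $a = j-i$, and a twist $x$ goes to $-x^\vee$.

\subsection{Strict direct sums}
Cones require strict finite direct sums. Let $\A^\oplus$ be obtained from $\A$ by formally adjoining them. Then $\Tw(\A)$ is a full dg-subcategory of $\Tw(\A^\oplus)$.

\begin{lemma} \label{lem:strict}
Every $(X,x) \in \Tw(\A^\oplus)$ is homotopy equivalent to some $(Y,y) \in \Tw(\A)$ such that $Y^i = 0$ whenever $X^i = 0$.
\end{lemma}
\begin{proof}
As $\cP$ is additive, each $X^i$ is homotopy equivalent to some $Y^i \in \A$, which we take to be $0$ if $X^i = 0$. So there are diagonal matrices $f \colon X \to Y$ and $g \colon Y \to X$ of degree $0$, and diagonal matrices $s, t$ of degree $-1$, with
\[
\delta f = 0, \qquad \delta g = 0, \qquad \delta s = 1 - gf, \qquad \delta t = 1 - fg.
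\]
If $N$ is a strictly triangular endomorphism of degree $0$, then $1+N$ is invertible, because the geometric series is finite in each entry. Put $u = (1+sx)^{-1}$ and $v = (1+xs)^{-1}$. Then $xu = vx$, and we define
\[
G = ug, \qquad F = fv, \qquad y = fxG = Fxg.
\]
From $\delta x = -x^2$ we get $\delta(u^{-1}) = u^{-1}x - gfx$ and $\delta(v^{-1}) = -xv^{-1} + xgf$. Since $\delta u = -u\,\delta(u^{-1})\,u$, and likewise for $v$, this gives
\[
\delta G = -xG + Gy, \qquad \delta F = Fx - yF, \qquad \delta y = -fx^2G - fx\,\delta G = -y^2.
\]
Thus $(Y,y)$ is a twisted complex, and $F$ and $G$ are closed. The closed morphisms $GF + Ds$ and $FG + Dt$ differ from the identity by strictly triangular matrices, so they are invertible. Hence $F$ is a homotopy equivalence.
\end{proof}

Replacing $\A$ by $\A^\oplus$ therefore changes neither $H^*(\A)$, nor $\cT$, nor the above subcategories of $\cT$, up to equivalence. \emph{We assume from now on that $\A$ has strict finite direct sums.} (Our only hypothesis not phrased in these terms will be \eqref{eq:HL}. The one step that uses it works equally well before the replacement.)

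\subsection{Cones and brutal truncations}
The shift $X[n]$ has terms $X^{i+n}$ and twist $x[n]_i^j = (-1)^n x_{i+n}^{j+n}$. The cone $\cone(f)$ of a closed degree $0$ morphism $f \colon X \to Y$ has terms $Y^i \oplus X^{i+1}$, and its twist has entries
\[
\begin{pmatrix} y_i^j & f_{i+1}^j \\ 0 & -x_{i+1}^{j+1} \end{pmatrix}.
\]
So $\cT$ is triangulated, and $\cT^-$ is a triangulated subcategory.

We say that $U$ is a \emph{subcomplex} of $X$, with quotient $V = X/U$, if $X^i = U^i \oplus V^i$ for all $i$ and the block $U \to V$ of $x$ is zero. Then $X$ is the cone of the morphism $V[-1] \to U$ given by the block $V \to U$, so we have a distinguished triangle
\begin{equation} \label{eq:sub}
U \to X \to X/U.
\end{equation}
In particular, the terms of $X$ in degrees $\geq n$ form a subcomplex, and we obtain the triangle of \emph{brutal truncations}
\begin{equation} \label{eq:brutal}
\sigma_{\geq n}X \to X \to \sigma_{\leq n-1}X.
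\end{equation}
Since a degree $0$ matrix has $f_i^j = 0$ for $j < i$, we also have
\begin{equation} \label{eq:weightorth}
\cT(X,Y) = 0 \qquad \text{for } X \in \cT^w_{\geq n},\ Y \in \cT^w_{\leq n-1}.
\end{equation}

\subsection{Cohomology modules}
For $X \in \cT$ and $n \in \mathbb Z$, define a right $\cP$-module $h^n(X)$ by
\[
h^n(X)(P) = H^n(\Tw(\A)(P,X)) = \cT(P[-n],X).
\]
Distinguished triangles give long exact sequences of these modules. For $P \in \A$ we have $h^n(P) = H^n(\A(-,P))$. By \eqref{eq:weightorth},
\begin{equation} \label{eq:vanish}
h^n(Y) = 0 \qquad \text{for } Y \in \cT^w_{\leq n-1}.
\end{equation}
Let $Y$ be concentrated in degrees $\leq 0$. A degree $0$ morphism $P \to Y$ is just a degree $0$ morphism $P \to Y^0$. It is always closed, and the coboundaries are the morphisms $ds_0^0 + y_{-1}^0 s_0^{-1}$. This gives an exact sequence
\begin{equation} \label{eq:presentation}
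\cP(-,Y^{-1}) \xrightarrow{y_{-1}^0} \cP(-,Y^0) \to h^0(Y) \to 0.
\end{equation}

The next lemma is the comparison theorem for projective resolutions \cite[Theorem 2.2.6]{Wei}, adapted to twisted complexes.

\begin{lemma} \label{lem:comparison}
Let $Y \in \cT^w_{\leq 0}$, and let $Z \in \cT$ satisfy $h^n(Z) = 0$ for all $n < 0$. Then the map
\[
h^0 \colon \cT(Y,Z) \to \Hom_{\cP}(h^0(Y), h^0(Z))
\]
is bijective.
\end{lemma}
\begin{proof}
We may assume that $Y$ is concentrated in degrees $\leq 0$. A matrix $f \colon Y \to Z$ of degree $p$ is an arbitrary family of \emph{columns} $f_i = (f_i^j)_j$. Each $f_i$ is a degree $p$ element of the complex
\[
C_i = \Tw(\A)(Y^i[-i], Z), \qquad \text{where } H^p(C_i) = h^{p+i}(Z)(Y^i).
\]
As $y$ is strictly triangular, $(Df)_i$ depends only on the columns $f_k$ with $k \geq i$, and it equals $D(f_i)$ if $f_k = 0$ for all $k > i$.

\emph{Claim.} Let $g \colon Y \to Z$ be closed of degree $p$. Suppose that $g_i = 0$ for $i > -p$ and that $g_{-p}$ is a coboundary in $C_{-p}$. Then $g = Ds$ for some $s$ with $s_i = 0$ for $i > -p$.

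We choose the columns $s_i$, for $i \leq -p$, by descending induction. Let $s'$ consist of the columns $s_k$ with $k > i$, completed by zeros, and suppose that $g' = g - Ds'$ satisfies $g'_k = 0$ for $k > i$. Since $g'$ is closed, $g'_i$ is a cocycle in $C_i$. It is a coboundary, by assumption if $i = -p$, and because $H^p(C_i) = 0$ if $i < -p$. Choose $s_i$ with $D(s_i) = g'_i$. Adding this column to $s'$ kills $g'_i$ and leaves $g'_k = 0$ for $k > i$. The claim follows.

By \eqref{eq:presentation} and the Yoneda lemma, a map $h^0(Y) \to h^0(Z)$ is the same as a class $[c] \in H^0(C_0)$ such that $c\,y_{-1}^0$ is a coboundary. The map $h^0(f)$ corresponds to $[f_0]$. So the claim for $p = 0$ gives injectivity. For surjectivity, extend such a cocycle $c$ by zero columns to a matrix $\tilde c \colon Y \to Z$. Then $g = D\tilde c$ has $g_i = 0$ for $i \geq 0$, and $g_{-1} = -c\,y_{-1}^0$. The claim for $p = 1$ gives $s$ with $Ds = D\tilde c$ and $s_0 = 0$. Now $f = \tilde c - s$ is closed and $f_0 = c$.
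\end{proof}

\section{t-structures on twisted complexes} \label{sec:t}

\subsection{The canonical co-t-structure}
The results of this subsection are not needed for the t-structures.

\begin{proposition} \label{prop:cot}
The pair $(\Tw(\A)^w_{\geq 0}, \Tw(\A)^w_{\leq 0})$ is a co-t-structure on $\Tw(\A)$. If $\cP$ is idempotent complete, the inclusion of $\A$ in $\Tw(\A)^w_{\geq 0} \cap \Tw(\A)^w_{\leq 0}$ is a quasi-equivalence.
\end{proposition}
\begin{proof}
In view of \eqref{eq:brutal} and \eqref{eq:weightorth}, only closure under direct summands needs an argument. By \eqref{eq:duality} it suffices to treat $\cT^w_{\leq 0}$, and we use an Eilenberg swindle. Let $X \oplus X' \cong Y$ in $\cT$, with $Y$ concentrated in degrees $\leq 0$. The cone $E$ of the endomorphism $0_X \oplus 1_{X'}$ of $Y$ is concentrated in degrees $\leq 0$ and is isomorphic to $X \oplus X[1]$. The termwise sum $S = \bigoplus_{n \geq 0} E[2n]$ is finite in each degree, so it exists. It is a coproduct in $\cT$, because $\Tw(\A)(S,-) = \prod_n \Tw(\A)(E[2n],-)$. Hence
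\[
S \cong \coprod_{n \geq 0} X[n] \cong X \oplus S[1].
\]
So $X$ is isomorphic to the cone of a morphism $S[1] \to S$, which is concentrated in degrees $\leq 0$.

Now let $X \in \cT^w_{\geq 0}$ be concentrated in degrees $\leq 0$. In the triangle $X^0 \to X \to \sigma_{\leq -1}X$, the second map is zero by \eqref{eq:weightorth}. Thus $X$ is a direct summand of $X^0 \in \cP$, which proves the last assertion.
\end{proof}

\begin{remark}
In \cite[Proposition 3.1]{Gen} the last assertion is stated without idempotent completeness, but this hypothesis is needed. If $e$ is an idempotent on an object $P$ of an ordinary additive category, the complex $\cdots \xrightarrow{1-e} P \xrightarrow{e} P \xrightarrow{1-e} P$, ending in degree $0$, is an image of $e$ in $\cT$. Being a summand of $P$, it lies in $\cT^w_{\geq 0} \cap \cT^w_{\leq 0}$. For dg-categories of derived projectives or injectives the hypothesis holds by definition.
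\end{remark}

\subsection{Constructing the truncations}

\begin{proposition} \label{prop:criterion}
Let $\cS$ be either $\cT$ or $\cT^-$. The following are equivalent:
\begin{enumerate}
\item $\cT^w_{\leq 0}$ is the left aisle of a t-structure on $\cS$.
\item The module $h^0(X)$ is finitely generated for every $X \in \cS$.
\end{enumerate}
In this case the t-structure is unique, its right aisle is
\begin{equation} \label{eq:rightaisle}
\cS_{\geq 0} = \{ Z \in \cS : h^n(Z) = 0 \text{ for all } n < 0 \},
\end{equation}
and $h^0$ is an equivalence from its heart to $\modfp(\cP)$.
\end{proposition}
\begin{proof}
Assume (1). As $\cP \subseteq \cT^w_{\leq 0}$, adjunction gives $h^0(X) \cong h^0(\tau_{\leq 0}X)$. This module is finitely generated by \eqref{eq:presentation}.

Assume (2). We show that $(\cT^w_{\leq 0}, \cS_{\geq 0})$ is a t-structure; uniqueness is automatic. The axiom on shifts is clear. Orthogonality is the case $h^0(Z) = 0$ of Lemma \ref{lem:comparison}.

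To truncate $X \in \cS$, set $Z_0 = X$. Given $Z_n \in \cS$, the module $h^{-n}(Z_n) = h^0(Z_n[-n])$ is finitely generated. So there are $P_n \in \A$ and a closed degree $0$ morphism
\[
a_n \colon P_n[n] \to Z_n
\]
which is surjective on $h^{-n}$. Put $Z_{n+1} = \cone(a_n) \in \cS$. It contains $Z_n$ as a subcomplex and has one new summand, namely $P_n$ in degree $-n-1$. Let $Z$ be the union of the $Z_n$:
\[
Z = \quad \cdots \to X^{-2} \oplus P_1 \to X^{-1} \oplus P_0 \to X^0 \to X^1 \to \cdots.
\]
In degrees $\geq -n$ its terms and twist are those of $Z_n$, so $Z$ is a twisted complex.

Each $Z_n$ is a subcomplex of $Z$, and $Z/Z_n$ is concentrated in degrees $\leq -n-1$. By \eqref{eq:sub} and \eqref{eq:vanish}, the inclusion $Z_n \to Z$ is surjective on $h^{-n}$. Hence so is the composite
\[
P_n[n] \xrightarrow{a_n} Z_n \to Z_{n+1} \to Z.
\]
But the first two arrows compose to zero in $\cT$. Therefore $h^{-n}(Z) = 0$ for all $n \geq 0$. In the distinguished triangle
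\[
(Z/X)[-1] \to X \to Z
\]
the first term is concentrated in degrees $\leq 0$. In particular $Z$ lies in $\cS$, hence in $\cS_{\geq 1}$, and this is the required triangle.

On the heart, $h^0$ takes values in $\modfp(\cP)$ by \eqref{eq:presentation}, and it is fully faithful by Lemma \ref{lem:comparison}. By \eqref{eq:presentation} again, every finitely presented module is $h^0(Y)$ for a two-term twisted complex $Y = (Y^{-1} \to Y^0)$. The object $\tau_{\geq 0}Y$ lies in the heart. It satisfies $h^0(\tau_{\geq 0}Y) \cong h^0(Y)$, since $h^0$ and $h^1$ vanish on $\tau_{\leq -1}Y$ by \eqref{eq:vanish}.
\end{proof}

\subsection{The projective and injective t-structures} \label{subsec:main}
It remains to check that the hypotheses of \cite{Gen} imply condition (2).

\begin{definition}[{\cite[Definition 3.2 and Theorem 3.5]{Gen}}]
Under the standing assumptions made at the start of \S\ref{sec:tw}, $\A$ is a \emph{dg-category of derived projectives} if $\cP$ is right coherent and idempotent complete, and $H^n(\A(-,P))$ is finitely presented for all $P \in \A$ and $n \in \mathbb Z$. It is a \emph{dg-category of derived injectives} if $\opp\A$ is a dg-category of derived projectives.

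Write $\W = \tau_{\leq 0}\Tw(\A)^w_{\leq 0}$. We say that $\A$ \emph{satisfies \eqref{eq:HL}} if for every tower $(X_{k+1} \to X_k)_{k \geq 0}$ of closed degree $0$ morphisms in $\W$ there are an object $L \in \W$ and an isomorphism
\begin{equation} \label{eq:HL} \tag{HL}
\W(-,L) \cong \tau_{\leq 0}\holim_k \W(-,X_k)
\end{equation}
in the derived category of $\W$.
\end{definition}

By \eqref{eq:duality}, condition \eqref{eq:HL} for $\opp\A$ is the closure of $\tau_{\leq 0}\Tw(\A)^w_{\geq 0}$ under sequential homotopy colimits, which is the assumption made in \cite{Gen} in the injective case.

\begin{theorem} \label{thm:main}
Let $\A$ be a dg-category of derived projectives satisfying \eqref{eq:HL}. Then each of $\Tw^-(\A)$ and $\Tw(\A)$ has a unique t-structure with left aisle $\Tw(\A)^w_{\leq 0}$. The inclusion $\Tw^-(\A) \hookrightarrow \Tw(\A)$ is t-exact. The two hearts coincide and are equivalent to $\modfp(H^0(\A))$.

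Dually, let $\A$ be a dg-category of derived injectives such that $\opp\A$ satisfies \eqref{eq:HL}. Then each of $\Tw^+(\A)$ and $\Tw(\A)$ has a unique t-structure with right aisle $\Tw(\A)^w_{\geq 0}$. The inclusion $\Tw^+(\A) \hookrightarrow \Tw(\A)$ is t-exact. The two hearts coincide and are equivalent to $\opp{\modfp(H^0(\opp\A))}$.
\end{theorem}
\begin{proof}
By \eqref{eq:duality} we need only prove the first part. We show that $h^0(X)$ is finitely presented for every $X \in \cT$. Proposition \ref{prop:criterion} then applies to both $\cT^-$ and $\cT$, and \eqref{eq:rightaisle} shows that the inclusion is t-exact and that the hearts coincide.

\emph{Step 1: if $X$ is bounded above, every $h^n(X)$ is finitely presented.} If $X$ has a single nonzero term, this is part of the hypothesis. If it has finitely many, it follows by induction from \eqref{eq:brutal} and \S\ref{subsec:modules}. In general, $h^n(X) \cong h^n(\sigma_{\geq n-1}X)$ by \eqref{eq:brutal} and \eqref{eq:vanish}.

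\emph{Step 2: $\modfp(\cP)$ is closed under countable products in $\Mod(\cP)$.} Products of modules are exact and $\modfp(\cP)$ is closed under cokernels, so it suffices to prove:
\begin{equation} \label{eq:Pi} \tag{$\Pi$}
\prod_{k \geq 0} \cP(-,P_k) \text{ is finitely presented for all } P_0, P_1, \ldots \in \cP.
\end{equation}
Let $X_k \in \A$ be a direct sum of $P_0, \ldots, P_k$ in $\cP$, and represent the projections $X_{k+1} \to X_k$ by closed morphisms. They are split epimorphisms in $\cP$, hence surjective on $h^{-1}$. Apply \eqref{eq:HL} to this tower, restrict to $\A \subseteq \W$ and take $H^0$. By \S\ref{subsec:holim} we get
\[
h^0(L) \cong H^0(\holim_k \A(-,X_k)) \cong \varprojlim_k \cP(-,X_k) \cong \prod_k \cP(-,P_k).
\]
Since $L \in \cT^w_{\leq 0}$, this module is finitely presented by \eqref{eq:presentation}.

\emph{Step 3: the general case.} Let $X$ be any twisted complex. Matrices are arbitrary families of entries, so the $\A$-dg-module $\Tw(\A)(-,X)$ is the inverse limit of the $\A$-dg-modules $M_k = \Tw(\A)(-,\sigma_{\leq k}X)$, and the transition maps are surjective. Thus $h^0(X)$ is the middle term of \eqref{eq:milnor}. The other four terms are finitely presented by Steps 1 and 2, and hence so is $h^0(X)$.
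\end{proof}

\begin{remark} \label{rem:less}
The proof does not use idempotent completeness, and it uses \eqref{eq:HL} only through \eqref{eq:Pi}, a condition on the additive category $\cP$ alone. For $\Tw^-(\A)$, Step 1 suffices. The resulting t-structure on $\Tw^-(\A)$ is the one of \cite{GLV}. Indeed, the latter is induced from the standard t-structure on dg-modules by totalisation, so its right aisle is \eqref{eq:rightaisle}.
\end{remark}

\begin{example}
In the two cases treated in \cite[Examples 3.7 and 3.8]{Gen}, condition \eqref{eq:Pi} or its dual can be seen directly. If $\cP$ has countable products, then $\prod_k \cP(-,P_k)$ is representable. Next, let $H^0(\A)$ be the category of injectives of a Grothendieck category $\mathfrak G$. Then $\prod_k \mathfrak G(I_k,-) = \mathfrak G(\bigoplus_k I_k,-)$, and an injective copresentation of $\bigoplus_k I_k$ gives a finite presentation of this functor on injectives.
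\end{example}

\begin{example} \label{ex:counter}
Let $\mathbf k$ be a field, and let $R = \mathbf k[u]$ with $u$ of degree $-2$ and zero differential. The dg-modules $R^m$, $m \geq 0$, form a dg-category of derived projectives $\A$, and $\cP$ is the category of finite-dimensional vector spaces. Let $X$ have zero twist, with $X^{2j} = R$ for $j \geq 0$ and all other terms zero. Then $h^0(X)(R) = \prod_{j \geq 0} \mathbf k u^j$ is infinite-dimensional. By Proposition \ref{prop:criterion}, no t-structure on $\Tw(\A)$ has left aisle $\Tw(\A)^w_{\leq 0}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AJS}
Leovigildo Alonso Tarr\'{\i}o, Ana Jerem\'{\i}as L\'opez, and Mar\'{\i}a Jos\'e Souto Salorio, \emph{Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. \textbf{355} (2003), 2523--2543.

\bibitem{BBD}
Alexander A. Be\u{\i}linson, Joseph Bernstein, and Pierre Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

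\bibitem{BK}
Alexey I. Bondal and Mikhail M. Kapranov, \emph{Enhanced triangulated categories}, Math. USSR Sbornik \textbf{70} (1991), 93--107.

\bibitem{Bon10}
Mikhail V. Bondarko, \emph{Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem{Bon24}
Mikhail V. Bondarko, \emph{On t-structures adjacent and orthogonal to weight structures}, arXiv:2403.07855.

\bibitem{Cra}
Marius Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{Gen}
Francesco Genovese, \emph{T-structures on unbounded twisted complexes}, Math. Z. \textbf{305} (2023), no.~2, Paper No.~18. All references are to the preprint version, arXiv:2206.12724.

\bibitem{GLV}
Francesco Genovese, Wendy Lowen, and Michel Van den Bergh, \emph{t-structures and twisted complexes on derived injectives}, Adv. Math. \textbf{387} (2021), Paper No.~107826.

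\bibitem{Hog}
Matthew Hogancamp, \emph{Homological perturbation theory with curvature}, arXiv:1912.03843.

\bibitem{HKM}
Mitsuo Hoshino, Yoshiaki Kato, and Jun-ichi Miyachi, \emph{On t-structures and torsion theories induced by compact objects}, J. Pure Appl. Algebra \textbf{167} (2002), 15--35.

\bibitem{HL}
Wei Hu and Ziheng Liu, \emph{Metrics on triangulated categories and restrictions of (co)-t-structures}, arXiv:2604.26199.

\bibitem{IY}
Osamu Iyama and Dong Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898. Numbering as in arXiv:1408.2678.

\bibitem{NP}
Thomas Nikolaus and Phil P\"utzst\"uck, \emph{Unbounded weight structures: (re)construction and completion}, arXiv:2605.00783.

\bibitem{Pau}
David Pauksztello, \emph{Compact corigid objects in triangulated categories and co-t-structures}, Cent. Eur. J. Math. \textbf{6} (2008), 25--42.

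\bibitem{Sch}
Olaf M. Schn\"urer, \emph{Homotopy categories and idempotent completeness, weight structures and weight complex functors}, arXiv:1107.1227.

\bibitem{Wei}
Charles A. Weibel, \emph{An introduction to homological algebra}, Cambridge Studies in Advanced Mathematics, vol.~38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
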